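# Frustrated Long-Range O(n) Spin Systems: A One-Sided Mermin-Wagner-Coleman Theorem, Conformal Twists, and Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spins with $n\ge2$ components and slowly decaying two-spin interactions $V$. In dimensions $d=1,2$ we prove that every Gibbs state at positive temperature is $SO(n)$ invariant, provided that $|x|^dV(x)$ is bounded below as a quadratic form and $\sum_x|V(x)|\log(2+|x|)<\infty$. The same holds for quantum spins. This covers all antiferromagnetic tails $|x|^{-\alpha}$ with $\alpha>d$ and answers a question of Biskup and Crawford. In two dimensions we also treat non-summable tails. For classical spins we exclude commensurate, incommensurate and aperiodic spin order in the bulk for **every** $\alpha>0$. This includes the ferromagnet frustrated by a $1/r$ Coulomb interaction.

## I. Introduction

In this article we ask how slowly a frustrating interaction may decay before the Mermin-Wagner-Coleman theorem [1] fails. The standard versions bound the couplings by their absolute values [2,3], as do recent extensions [4]. For $|V(x)|\sim|x|^{-\alpha}$ they require $\alpha\ge2d$. This is optimal for ferromagnets, which order when $d<\alpha<2d$ [5].

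Nussinov [6] retained the signs of the couplings by working with the momentum space kernel $v$. He excluded a spontaneous magnetization at any wave vector in $d=2$ when $v$ is twice differentiable or, more generally, when

$$v(u+k)+v(u-k)-2v(u)\le Ck^2\quad\text{for all }u,k. \tag{1}$$

An antiferromagnetic tail with $2<\alpha<4$ contributes $-c|k|^{\alpha-2}$ to $v$, so Eq. (1) requires $\alpha\ge3$. It also fails for the Coulomb frustrated kernels that motivate Ref. [6].

Other work on slow decay concerns only the uniform magnetization. Bruno [7] treated oscillating couplings. Biskup and Crawford [8], extending work of van Enter, proved that antiferromagnetic tails with $d<\alpha\le d+2$ destroy the uniform magnetization. They noted that Néel and modulated order were not excluded, and asked whether all Gibbs states in $d=1,2$ are rotation invariant for $d<\alpha<d+2$.

We answer this affirmatively for power-law tails, with rotations meaning $SO(n)$. We then go below the summability threshold. For antiferromagnetic tails in $d=2$ the comparison is as follows.

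| Exponent | Earlier results | This article |
|---|---|---|
| $3\le\alpha<4$ | no magnetization at any wave vector, by Eq. (1) | all Gibbs states invariant |
| $2<\alpha<3$ | no uniform magnetization [8] | all Gibbs states invariant |
| $\alpha=2$ | none known to us | no bulk order |
| $0<\alpha<2$ | none known to us | no bulk order (classical spins) |

The article is organized as follows. Section II fixes notation and Section III introduces the examples. Section IV proves the invariance of all Gibbs states. Section V derives an explicit finite-volume bound that needs no summability. Section VI treats $\alpha<2$ by rotating the potential created by the spins. The Fourier analysis of power laws is left to the Appendix.

## II. Definitions

We consider unit vectors $S_x\in\mathbb R^n$, $n\ge2$, on $\mathbb Z^d$, with

$$H=\frac12\sum_{x\ne y}V(x-y)\,S_x\cdot S_y-\sum_xh_x\cdot S_x$$

at inverse temperature $0<\beta<\infty$. The kernel $V$ is real and even, and $V>0$ is antiferromagnetic. We write $v(k)=\sum_xV(x)e^{-ik\cdot x}$, and $\int_k$ for the normalized integral over the Brillouin zone. The modulus $|k|$ is the distance to the reciprocal lattice. Constants $C,c>0$ may change from line to line.

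Let $TS=(-S^2,S^1,0,\dots,0)$ generate rotations in a coordinate plane. The choice of plane is arbitrary. The *twist* $X_\theta$ is the vector field $\delta S_x=\theta_xTS_x$, and $\mathcal L$ is the uniform twist $\theta\equiv1$. Observables $A$ are smooth functions of finitely many spins, with supremum norm $\|A\|$.

Our basic hypothesis is one-sided. There is a constant $C_0\ge0$ such that, for all finitely supported real $f$,

$$\sum_{x,y}|x-y|^d\,V(x-y)f_xf_y\ge-C_0\sum_xf_x^2. \tag{P}$$

In $d=2$ this says that $\nabla^2v\le C_0$ as a distribution. Equation (1) bounds the whole Hessian of $v$, whereas (P) bounds only its trace.

For non-summable $V$ we work in a finite set $\Lambda$ of $N$ sites with free boundaries. Put $\bar h=N^{-1}\sum_x|h_x|$ and

$$\mathfrak m_R(A)=\frac1N\sum_{z\in\Lambda}\ \sup_F\big|\langle F\,\mathcal LA_z\rangle\big|^2 .$$

Here $A_z$ is the translate of $A$ to $z$, and translates not supported in $\Lambda$ are omitted. The supremum is over $F$ with $\|F\|\le1$ that depend only on spins farther than $R$ from $z$.

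We say that there is **no bulk order** if

$$\lim_{R\to\infty}\limsup_{L\to\infty}\mathfrak m_R(A)=0$$

for every $A$, along $L\times L$ squares, for any fields with $|h_x|\le1$ and $\bar h\to0$. By a diagonal argument this includes the customary limit $L\to\infty$ followed by $h\to0$.

To see what this excludes, take $\mathcal LA=S_0^1$. The choice $F=1$ gives $N^{-1}\sum_z|\langle S_z\rangle|^2\to0$, which rules out every frozen spin pattern, periodic or not. The choice $F=S^1_y$ rules out Bragg peaks at all wave vectors. Other choices of $A$ cover all local order parameters that transform nontrivially under $SO(n)$.

## III. Toy Models

**Antiferromagnetic tails**

Let

$$V(x)=Q|x|^{-\alpha}+W(x),\qquad Q>0. \tag{2}$$

The remainder $W$ has arbitrary signs and $\sum_x|x|^d|W(x)|<\infty$, so it satisfies (P).

The tail satisfies (P) for every $\alpha\ge d$. For $\alpha=d$ its quadratic form is $Q[(\sum f_x)^2-\sum f_x^2]$. For $p=\alpha-d>0$, write

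$$|x|^{-p}=\frac1{\Gamma(p/2)}\int_0^\infty t^{p/2-1}e^{-t|x|^2}dt. \tag{3}$$

The part $t\le1$ is positive definite and finite at $x=0$. The part $t\ge1$ is summable over $x\neq0$. This proves (P).

**The Coulomb frustrated ferromagnet**

Let $d=2$ and $0<a<2$. We call a convolution operator $K$ *admissible* if its symbol has the form

$$\hat K(u)=\sum_yJ(y)(1-\cos u\cdot y),\qquad J\ge0\text{ even and summable},$$

is smooth for $u\ne0$, and there satisfies

$$\hat K\ge c|u|^a,\qquad|\nabla^m\hat K|\le C|u|^{a-m}\ \ (0\le m\le4),\qquad\nabla^2\hat K\ge c|u|^{a-2}-C. \tag{4}$$

Here $\nabla^2$ in the last inequality is the Laplacian. Let $G$ be the kernel with $\hat G=1/\hat K$. Since $1/\hat K$ is integrable, $G$ is bounded and tends to zero at infinity.

The Appendix shows that for $\alpha=2-a$, the tail $Q|x|^{-\alpha}$ equals such a $G$ plus a kernel with smooth Fourier transform. It also covers the lattice kernels $v=\Delta+Q\Delta^{-a/2}$ of Ref. [6], where $\Delta(k)=2\sum_l(1-\cos k_l)$. The $1/r$ Coulomb interaction in a plane has $a=1$.

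## IV. A One-Sided Mermin-Wagner-Coleman Theorem

**Theorem 1.** *Let $d=1$ or $2$ and $h=0$. Assume (P) and $\sum_x|V(x)|\log(2+|x|)<\infty$. Then every infinite-volume Gibbs state is $SO(n)$ invariant. For quantum Heisenberg spins of any magnitude, every KMS state is rotation invariant.*

The theorem applies to Eq. (2) for all $\alpha>d$. The power $d$ in (P) cannot be lowered to $d-\epsilon$. Indeed, the ferromagnet $V=-|x|^{-\alpha}$ with $\alpha$ slightly below $2d$ has $|x|^{d-\epsilon}V$ summable, and it orders [5].

### A. The classical case

Let $X$ be a smooth tangent vector field that moves finitely many spins. Integration by parts gives

$$\langle XA\rangle=\langle AB\rangle,\qquad B=\beta\,XH-\operatorname{div}X. \tag{5}$$

A twist has no divergence, so for it $\langle B^2\rangle=\beta\langle X_\theta X_\theta H\rangle$. The Schwarz inequality then gives Mermin's form [1] of the Bogoliubov inequality,

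$$|\langle X_\theta A\rangle|^2\le\beta\|A\|^2\,\mathcal E(\theta), \tag{6}$$

$$\mathcal E(\theta)=-\frac12\sum_{x,y}V(x-y)(\theta_x-\theta_y)^2\,\Gamma_{xy}+\sum_x\theta_x^2\langle Th_x\cdot TS_x\rangle\ \ge0 .$$

The matrix $\Gamma_{xy}=\langle TS_x\cdot TS_y\rangle$ is positive semidefinite, with $\Gamma_{xx}\le\gamma\equiv1$. On a finite set it is a sum of positive rank-one matrices. Hence (P) implies

$$-\sum_{x,y}|x-y|^dV(x-y)f_xf_y\Gamma_{xy}\le C_0\gamma\sum_xf_x^2. \tag{7}$$

Now set $h=0$. Equation (6) and the positivity of $\mathcal E$ extend to every $\theta$ that tends to zero at infinity and has $\sum_{x,y}|V(x-y)|(\theta_x-\theta_y)^2<\infty$. To see this, apply them to the finitely supported function $\operatorname{sign}(\theta)(|\theta|-\epsilon)_+$. Its increments are no larger than those of $\theta$, so dominated convergence applies as $\epsilon\to0$.

**Conformal twists.** Since every twist has nonnegative cost, it suffices to bound the total cost of a family that contains the twist we want. We choose a family whose total cost has the form (7). Summing a second variation over the coordinate functions of a sphere is a device of Hersch, which Frank and Lieb applied to Riesz kernels [9].

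For $R\ge1$, map $\mathbb R^d$ stereographically into the unit sphere of $\mathbb R^{d+1}$:

$$\sigma(x)=\frac{(2Rx,\ R^2-|x|^2)}{R^2+|x|^2}.$$

The chordal distance factorizes as

$$|\sigma(x)-\sigma(y)|^d=|x-y|^df_xf_y,\qquad f_x=\Big(\frac{2R}{R^2+|x|^2}\Big)^{d/2}. \tag{8}$$

Moreover, $\sum_xf_x^2\le C$ uniformly in $R$.

For $d=1,2$, the left side of Eq. (8) is a sum of squared increments:

$$|\sigma(x)-\sigma(y)|^d=\sum_jc_j\,(\theta^j_x-\theta^j_y)^2,\qquad c_j>0. \tag{9}$$

For $d=2$ the $\theta^j$ are the three components of $\sigma$, with $c_j=1$. For $d=1$ write $\sigma=(\sin\xi,\cos\xi)$ and use the Fourier series

$$2\Big|\sin\frac t2\Big|=\sum_{m\ge1}\frac{4}{\pi(4m^2-1)}\,2(1-\cos mt).$$

The $\theta^j$ are then $\cos m\xi_x$ and $\sin m\xi_x$.

Subtract from each $\theta^j$ its limit at infinity. In both dimensions one member of the family is

$$\vartheta_x=\frac{2R^2}{R^2+|x|^2},$$

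and its weight is at least $1/3$.

At fixed $R$ we have $f_x\le C_R(1+|x|)^{-d}$, so $|y|^d\sum_xf_xf_{x+y}\le C_R\log(2+|y|)$. By the hypothesis on $V$, the sum $\sum_{x,y}|V(x-y)||x-y|^df_xf_y$ is finite. Thus Eq. (6) applies to each $\theta^j$, Eq. (7) applies to $f$, and all sums may be interchanged. We obtain

$$\frac13\mathcal E(\vartheta)\le\sum_jc_j\mathcal E(\theta^j)=-\frac12\sum_{x,y}|x-y|^dV(x-y)f_xf_y\Gamma_{xy}\le CC_0\gamma .$$

This bound holds in every Gibbs state and does not depend on $R$. As $R\to\infty$, $\vartheta\to2$ on the support of $A$. Equation (6) therefore gives

$$|\langle\mathcal LA\rangle|\le C_1\|A\|,$$

where $C_1$ is independent of $A$ and of the size of its support.

**Invariance.** We finish with the usual extremality argument [2]. Apply the last bound to the rotated copies of $A$ and integrate over the angle. A Gibbs state and its rotation by an angle $t$ are then at norm distance at most $C_1|t|$.

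If the state is extremal, so is its rotation. Distinct extremal Gibbs states are mutually singular [10], and so have distance $2$. Every extremal state is therefore invariant under small rotations in each coordinate plane. These rotations generate $SO(n)$. Every Gibbs state is a mixture of extremal ones, which proves the classical statement.

Reference [8] also allows a finite-range, rotation invariant, $C^2$ many-body interaction. It adds at most $C\sum_{|x-y|\le r_0}(\theta_x-\theta_y)^2$ to $\mathcal E(\theta)$, for some fixed $r_0$. By Eqs. (8) and (9), its total contribution is at most $C\sum_xf_x^2$. The theorem thus holds with such a term as well.

### B. The quantum case

For spin $s$, put $O=\sum_x\theta_xS_x^3$ and $X_\theta A=i[O,A]$. Summability of $V$ guarantees that the infinite-volume dynamics exists [11]. KMS states obey the Bogoliubov inequality [12],

$$|\langle[O,A]\rangle|^2\le\frac\beta2\langle AA^\dagger+A^\dagger A\rangle\,\langle[O,[H,O]]\rangle .$$

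The double commutator is nonnegative and equals $\mathcal E(\theta)$, with $\Gamma_{xy}=\langle S^1_xS^1_y+S^2_xS^2_y\rangle$. This matrix is real and positive semidefinite. Hence Eqs. (6) and (7) hold with $\gamma=s(s+1)$.

Distinct extremal KMS states are disjoint, so they too have norm distance $2$. The KMS states are the closed convex hull of the extremal ones [11]. The rest of the proof is unchanged. ∎

Terms $S_x^3S_y^3$ commute with $O$. The same proof therefore gives $U(1)$ invariance for XY and XXZ models with arbitrary summable longitudinal couplings.

## V. Mermin-Wagner Bounds in Finite Volume

**Theorem 2.** *Let $d=2$ and assume only (P). Let $A$ be supported within distance $r_A$ of the origin, and let $R>r_A+2$. For classical or quantum spins, any finite $\Lambda$ and any fields,*

$$\mathfrak m_R(A)\le\pi\beta\gamma\|A\|^2\left[\frac{C_0}{2\log\frac{R-1}{r_A+1}}+R^2\bar h\right].$$

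*In particular, there is no bulk order.*

This contains the criterion (1), and it covers the non-summable tail $\alpha=2$.

We use the mean value formula

$$\frac1{2\pi\kappa}\oint_{|k|=\kappa}g(u+k)\,dl-g(u)=\frac1{2\pi}\int_{|p|<\kappa}\log\frac\kappa{|p|}\ \nabla^2g(u+p)\,d^2p. \tag{10}$$

The weight on the right is positive and has total mass $\kappa^2/4$.

Let $\theta$ be the continuous radial function on $\mathbb R^2$ that equals $1$ up to radius $r_A+1$, vanishes beyond radius $R-1$, and is linear in $\log|x|$ in between. Its Fourier transform is radial. Plancherel's theorem and Eq. (10), applied to $g(u)=\cos(u\cdot(x-y))$ at $u=0$, give

$$\frac12\int[\theta(x-z)-\theta(y-z)]^2d^2z=|x-y|^2\int\cos\big(p\cdot(x-y)\big)\,d\tau(p).$$

Here $\tau$ is a positive measure, independent of $x$ and $y$, of total mass

$$|\tau|=\frac14\int|\nabla\theta|^2=\frac{\pi}{2\log\frac{R-1}{r_A+1}}.$$

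Apply Eq. (7) on $\Lambda$ with $f_x=\cos p\cdot x$ and with $f_x=\sin p\cdot x$, and add the results. This yields

$$\int\mathcal E\big(\theta(\cdot-z)\big)\,d^2z\le\gamma N\big(C_0|\tau|+\pi R^2\bar h\big).$$

If the center of the twist lies in the unit square around a site $z$, then $X_\theta(FA_z)=F\mathcal LA_z$. Apply Eq. (6) to $FA_z$, integrate over that square, and sum over $z$. Since $\mathcal E\ge0$, the theorem follows. ∎

## VI. Non-Summable Interactions and Screening

**Theorem 3.** *Let $d=2$ and let the spins be classical. Let $V=G+W$, where $G$ is the inverse of an admissible $K$. Assume that $W$ is summable, satisfies (P), and has a Lipschitz Fourier transform $w$. Then there is no bulk order at any positive temperature.*

The conditions on $W$ hold whenever $w\in C^2$. Thus Theorem 3 applies to Eq. (2) for all $0<\alpha<2$.

Here $v$ diverges at $k=0$ and (P) fails. We instead rotate the potential $\varphi=G*S$ and let the spins rearrange locally to produce the rotated potential. The correction plays a role like that of backflow [13]. The cost will contain $-\hat K$ in place of $v$, and by Eq. (4) its Laplacian has the favorable sign. Long-range forces pose a related problem for positional order in electron layers [14].

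We shall need one consequence of Eq. (4). Use a smooth dyadic partition of unity to write $K=\sum_{j\ge0}K^{(j)}$, with $\hat K^{(j)}$ supported where $|u|\asymp2^{-j}$. Four integrations by parts give

$$|K^{(j)}_y|\le C2^{-j(a+2)}(1+2^{-j}|y|)^{-4}. \tag{11}$$

In particular $J(y)\le C|y|^{-2-a}$ for $y\ne0$.

### A. Bounds on the potential

Set $S_x=0$ outside $\Lambda$, so that $K\varphi=S$ on all of $\mathbb Z^2$. We first show that, for every $t>0$,

$$\sum_{x\in\Lambda}\langle e^{t|\varphi_x|}\rangle\le C_tN. \tag{12}$$

The function $f(\varphi)=(e^{t|\varphi|}-e^t)_+\,\varphi/|\varphi|$ is the gradient of a convex function $\Phi$ that vanishes for $|\varphi|\le1$. Since $\varphi_x\to0$ at infinity, $\Phi(\varphi_x)$ has finite support. By convexity,

$$\sum_{x\in\Lambda}f(\varphi_x)\cdot S_x=\sum_{x,y}J(y)f(\varphi_x)\cdot(\varphi_x-\varphi_{x+y})\ge\sum_{x,y}J(y)[\Phi(\varphi_x)-\Phi(\varphi_{x+y})]=0 .$$

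On the other hand, $\psi_x=\varphi_x-G(0)S_x$ does not depend on $S_x$. Given the other spins, $S_x$ has density proportional to $\exp[-\beta S_x\cdot(\psi_x+O(1))]$. As $|\psi_x|\to\infty$, this law concentrates uniformly at $-\psi_x/|\psi_x|$. The conditional mean of $e^{-t|\psi_x|}f(\varphi_x)\cdot S_x$ therefore tends to $-e^{-tG(0)}$. It follows that

$$\langle f(\varphi_x)\cdot S_x\rangle\le C-c\langle e^{t|\psi_x|}\rangle .$$

Summing over $x$ proves Eq. (12).

Next we show that blocks of spins are rarely close to collinear. For an $\ell\times\ell$ block $b$, put

$$P_x=1-S_xS_x^{\mathsf T},\qquad\mathcal P_b=\sum_{x\in b}P_x,\qquad\omega_b=1+\|\mathcal P_b^{-1}\|.$$

If $\mathcal P_b$ has an eigenvalue below $\epsilon$, all spins in $b$ lie within an angle $C\sqrt\epsilon$ of the axis of the first one. For independent uniform spins this has probability at most $C\epsilon^{(n-1)(\ell^2-1)/2}$.

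The conditional Gibbs density of the block is at most $\exp[C(1+\sum_{x\in b}|\psi^b_x|)]$. Here $\psi^b$ is the potential of the spins outside $b$, which differs from $\varphi$ by a bounded amount. Equation (12) thus gives

$$\sum_{b\subset\Lambda}\langle\omega_b^m\rangle\le CN\qquad\text{for }m<\tfrac12(n-1)(\ell^2-1).$$

Fix $p=2+16/a$, and fix $\ell$ so large that $m=12p$ is allowed.

**The limiting law.** Suppose that the theorem fails. Since $\mathfrak m_R$ decreases with $R$, there are an observable $A$, a number $\delta>0$ and a sequence of squares along which $\liminf\mathfrak m_R(A)\ge\delta$ for every $R$.

View $(S,\varphi)$ from a uniformly chosen site of $\Lambda$. Independently, choose one of the $\ell^2$ positions of the block grid uniformly. Call the resulting expectation $\mathbb E_L$. For $0<\zeta\le1$,

$$\mathbb E_Le^{t|\varphi_x|}\le C_{t,\zeta}(1+|x|)^\zeta .$$

Indeed, translates of $x$ that fall inside $\Lambda$ are covered by Eq. (12). The others form a fraction at most $(2|x|/L)^\zeta$. Outside $\Lambda$ we have $K\varphi=0$, so the maximum principle gives $|\varphi|\le\max_\Lambda|\varphi|$. Finally, $\langle\max_\Lambda e^{t|\varphi|}\rangle\le(C_{2t/\zeta}N)^{\zeta/2}=CL^\zeta$.

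Along a subsequence, the finite-dimensional distributions therefore converge to a stationary law $\mathbb E$. Under this law all moments of $\varphi$ are finite, and $\mathbb E\,\omega_b^{12p}<\infty$ by lower semicontinuity. Also $K\varphi=S$, because $\sum_y|y|^\zeta J(y)<\infty$ for small $\zeta$.

Let $\mu$ and $\nu$ be the spectral measures of the stationary fields $T\varphi$ and $TS$. Both are finite.

### B. The screened twist

Take $\theta_x=\int_k\hat\theta(k)e^{ik\cdot x}$, where $\hat\theta\ge0$ is smooth, radial, supported in $|k|\le\kappa\le1$, and has $\int_k\hat\theta=1$. Then $\theta$ is summable and $|\theta_x-1|\le\kappa|x|$. Define

$$\varepsilon=\int_k\hat\theta^2k^2\log\frac e{|k|},\qquad D(k)=k^2\!\int(|k|+|u|)^{a-2}d\mu(u),\qquad\mathcal D=\int_k\hat\theta^2D(k).$$

These quantities are finite. The constants in our final estimates do not depend on $\theta$.

Rotating the potential by $\eta=\theta T\varphi$ requires the change of spins $K\eta=X_\theta+Y$, where

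$$Y_x=\sum_yK_y(\theta_{x+y}-\theta_x)T\varphi_{x+y}.$$

The field $Y$ is not tangent to the spheres. We replace it by a tangent field with the same sum on each block:

$$U_x=(\Xi Y)_x=P_x\mathcal P_b^{-1}\sum_{y\in b}Y_y\qquad(x\in b).$$

The block-diagonal operator $\Xi$ satisfies $P\Xi=\Xi$ and $\|\Xi_b\|\le C\omega_b$. Its derivatives with respect to the spins are bounded by $C\omega_b^2$. Our trial deformation is $X=X_\theta+U$.

Write $(\cdot,\cdot)$ for the sum of scalar products over sites, and include the diagonal of $G+W$ in $V$, which only shifts $H$ by a constant. For smooth fields moving finitely many spins,

$$\begin{aligned}\langle B^2\rangle={}&\beta\big\langle X_\theta X_\theta H+2\,UX_\theta H+(U,VU)\big\rangle\\&+\Big\langle\sum_x\big[n-2-\beta S_x\cdot(VS-h)_x\big]|U_x|^2+\operatorname{tr}(\nabla U\,\nabla U)\Big\rangle .\end{aligned} \tag{13}$$

To derive this, split $B=B_\theta+B_U$. By Eq. (5), $\langle B_\theta^2\rangle+2\langle B_\theta B_U\rangle$ gives the first two terms. Applying Eq. (5) to $U$ and then to the covariant derivative $\nabla_UU$ gives

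$$\langle B_U^2\rangle=\langle\beta\operatorname{Hess}H(U,U)+\operatorname{div}\nabla_UU-U\operatorname{div}U\rangle .$$

The Ricci identity turns the last two terms into $(n-2)\|U\|^2+\operatorname{tr}(\nabla U\nabla U)$. On a product of spheres, $\operatorname{Hess}H(U,U)=(U,VU)-\sum_xS_x\cdot(VS-h)_x|U_x|^2$. This proves Eq. (13).

**Regularization.** Restrict the sites moved by $X_\theta$, the blocks moved by $U$, and the sites $x+y$ in the definition of $Y$ to a ball of radius $r$. Replace $\mathcal P_b$ by $\mathcal P_b+\lambda$ with $\lambda>0$. Center this field at each site of $\Lambda$ that is not within a fixed distance of the boundary, and average Eq. (13) over centers and grids. Then let $L\to\infty$, $\lambda\to0$ and $r\to\infty$, in this order.

The first limit exists by the moment bounds. The terms containing $h$ vanish in it because $\bar h\to0$. For the other two limits, note that

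$$q_x=|\theta_x|+\sum_y|K_y||\theta_{x+y}-\theta_x|$$

is summable. Uniformly in $r$, the moment norms of $Y_x$ and all derivatives $\partial Y_x/\partial S_y$ are $O(q_x)$. Since $V$ is bounded and $\omega_b$ has enough moments, dominated convergence applies to every term.

The limit is a number $I\ge0$. It equals the right side of Eq. (13) with $h=0$, the expectation $\mathbb E$, and no regularization.

For large $R$ the regularized field does not act on $F$, so $\langle F\,XA\rangle=\langle FAB\rangle$. The Schwarz inequality and the same three limits give

$$\delta\le2\|A\|^2I+2\,\mathbb E|XA-\mathcal LA|^2\le C_A\big(I+\kappa^2+\mathbb E\|U\|^2\big). \tag{14}$$

### C. The cost of the screened twist

For $x\in b$ let $\Omega_x=\omega_b^6(1+\sum_{y\in b}|\varphi_y|)$. This weight is stationary and $\mathbb E\,\Omega_0^p<\infty$. Put

$$\mathcal Y=\sum_x\mathbb E\,\Omega_x|Y_x|^2 .$$

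We claim that

$$I\le C\varepsilon-c\mathcal D+C\mathcal Y. \tag{15}$$

The sum over $x$ in Eq. (13) contributes at most $C\mathcal Y$, and $\mathbb E\|U\|^2\le C\mathcal Y$. Three groups of terms remain.

**Terms containing $G$.** Let $\rho=U-Y$, so that $X=K\eta+\rho$. These fields are almost surely summable, and $GK\eta=\eta$. The part of the first line of Eq. (13) that contains $G$ is $\beta$ times

$$(X,GX)-(\eta,X_\theta)-2(\eta,U)=-(\eta,Y)+(\rho,G\rho).$$

Since $\rho$ sums to zero on each block, it is the lattice divergence of a flow of $\ell^2$ norm at most $C\|\rho\|$. As $|u|^2/\hat K(u)$ is bounded, $(\rho,G\rho)\le C\|\rho\|^2$. This contributes at most $C\mathcal Y$.

For the main term, set $\delta_k(u)=\hat K(u+k)-\hat K(u)$. The Laplacian of $\hat K$ has no point mass at the origin, because $|\nabla\hat K|=o(1/|u|)$. Stationarity, the radial symmetry of $\hat\theta$, and Eqs. (4) and (10) give

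$$\mathbb E(\eta,Y)=\int d\mu(u)\int_k\hat\theta^2\,\delta_k(u)\ge c\mathcal D-C\varepsilon .$$

This is the source of the negative term in Eq. (15).

**Terms containing $W$.** Their expectation is $\beta$ times

$$\int d\nu(u)\int_k\hat\theta^2[w(u+k)-w(u)]+2\,\mathbb E(U,[W,\theta]TS)+\mathbb E(U,WU).$$

The first term is at most $C\varepsilon$, by (P) and Eq. (10) applied to mollifications of $w$. Since $w$ is Lipschitz, $\mathbb E\|[W,\theta]TS\|^2\le C\varepsilon$. The total is therefore at most $C\varepsilon+C\mathcal Y$.

**The trace.** Equation (4) gives $|\delta_k(u)|\le C|k|(|k|+|u|)^{a-1}$. Splitting each integral at $|u|=2|k|$ and using $a<2$, we find

$$\int_u\frac{|\delta_k|}{\hat K(u)}\le C|k|,\qquad\int_u\frac{\delta_k^2}{\hat K(u)\hat K(u+k)}\le Ck^2\log\frac e{|k|},\qquad\int_u\frac{\delta_k^2\,|u|^2}{\hat K(u)^2}\le Ck^2. \tag{16}$$

The Jacobian $M=\partial Y/\partial S=[K,\theta]GT$ is deterministic. Its Fourier kernel is

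$$\hat M(u+k,u)=\hat\theta(k)\,\frac{\delta_k(u)}{\hat K(u)}\,T .$$

The traces below converge absolutely because $|M_{xy}|\le Cq_x$. The momentum space bounds are justified by replacing $1/\hat K$ with $1/(\hat K+\epsilon)$ and letting $\epsilon\to0$.

We have $\nabla U=\Psi+\Xi MP$. The block-diagonal part $\Psi$ comes from differentiating $\Xi$, and $\|\Psi_b\|\le C\omega_b^2\sum_{x\in b}|Y_x|$. Using $P\Xi=\Xi$,

$$\mathbb E\operatorname{tr}(\nabla U\nabla U)\le C\mathcal Y+C\sum_{|x-y|\le2\ell}|M_{xy}|^2+\mathbb E\operatorname{tr}(\Xi M\Xi M).$$

By Parseval's theorem and the first bound in Eq. (16), the middle term is at most $C\varepsilon$.

For the last term put $\Xi'=1-\Xi$, so that

$$\operatorname{tr}(\Xi M\Xi M)=\operatorname{tr}\big((1-2\Xi')M^2\big)+\operatorname{tr}(M\Xi'M\Xi').$$

Because the grid is random, $\mathbb E(1-2\Xi')$ is a finite-range convolution and has a bounded symbol. The second bound in Eq. (16) shows that the first trace has expectation at most $C\varepsilon$.

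Let $\Pi$ be the projection that subtracts block averages. Since $\Xi$ preserves block sums, $\Xi'=\Pi\Xi'$. The operator $\Xi'$ is block diagonal, and its blocks have finite second moments. In terms of the Hilbert-Schmidt norm, therefore,

$$\mathbb E|\operatorname{tr}(M\Xi'M\Xi')|\le\mathbb E\|M\Pi\Xi'\|_{HS}^2\le C\,\mathbb E\|M\Pi\|_{HS}^2 .$$

The symbol of $\mathbb E\Pi$ is $1-|\ell^{-2}\sum_{x\in b}e^{iu\cdot x}|^2\le C|u|^2$. By the third bound in Eq. (16), this term is also at most $C\varepsilon$. This proves Eq. (15).

### D. Absence of order

It remains to absorb $\mathcal Y$ into the negative term. We show that for every integer $i\ge0$,

$$\mathcal Y\le C4^i\varepsilon+C2^{-ia/2}\mathcal D. \tag{17}$$

By stationarity and Parseval's theorem,

$$\mathcal Y=\int_k\hat\theta^2\ \mathbb E\,\Omega_0|Z_k|^2,\qquad Z_k=\sum_yK_y(e^{ik\cdot y}-1)T\varphi_y .$$

Write $Z_k=\sum_jZ_k^{(j)}$ according to the dyadic decomposition of $K$. Equation (11) gives

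$$(\mathbb E|Z_k^{(j)}|^4)^{1/4}\le C2^j|k| .$$

The difference $\hat K^{(j)}(u+k)-\hat K^{(j)}(u)$ is bounded by $C2^{-ja}|k|/(|k|+2^{-j})$, and it vanishes unless $|u|\le C(|k|+2^{-j})$. Its square is thus at most $C2^{-ja}k^2(|k|+|u|)^{a-2}$. Integrating against $\mu$ gives

$$\mathbb E|Z_k^{(j)}|^2\le C2^{-ja}D(k).$$

For $j\le i$, the Schwarz inequality gives $\mathbb E\,\Omega_0|Z_k^{(j)}|^2\le C4^jk^2$. For $j>i$, split according to whether $\Omega_0\le2^{ja/2}$. Our choice of $p$ ensures that $\mathbb E[\Omega_0^2;\ \Omega_0>2^{ja/2}]\le C2^{-8j}$. Hence

$$\mathbb E\,\Omega_0|Z_k^{(j)}|^2\le C2^{-ja/2}D(k)+C4^{-j}k^2 .$$

Summing the square roots over $j$, squaring, and integrating over $k$ proves Eq. (17).

Fix $i$ so large that the $\mathcal D$ term in Eq. (17) uses up at most half of the negative term in Eq. (15). Since $I\ge0$, we obtain $I+\mathcal D\le C\varepsilon$, and then $\mathcal Y\le C\varepsilon$. Equation (14) becomes

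$$\delta\le C_A(\varepsilon+\kappa^2).$$

Finally, take

$$\hat\theta(k)=\frac{\chi(k)}{\mathcal N\,k^2\log(e/|k|)},\qquad\mathcal N=\int_k\frac{\chi(k)}{k^2\log(e/|k|)},$$

where $0\le\chi\le1$ is a smooth radial cutoff with compact support in $0<|k|<\kappa$. Then $\varepsilon\le1/\mathcal N$. In two dimensions $\mathcal N\to\infty$ as $\chi\uparrow1$. Thus $\kappa$ and $\varepsilon$ can both be made arbitrarily small, which contradicts $\delta>0$. ∎

## VII. Conclusions

**1)** In $d=1,2$, the one-sided condition (P) and a logarithmic moment force all Gibbs states, classical or quantum, to be rotation invariant. The power $d$ in (P) is optimal. This answers the question of Ref. [8] for power-law tails.

**2)** In $d=2$, an upper bound on $\nabla^2v$ alone excludes bulk order. It replaces the bound on all second differences required in Ref. [6].

**3)** For classical spins in $d=2$, no antiferromagnetic tail $Q|x|^{-\alpha}$ with $\alpha>0$ permits bulk breaking of $SO(n)$, whatever the short-range couplings. Together with the known results for ferromagnetic tails [2,5], this classifies the thermodynamically stable decaying isotropic power laws. Such a tail can stabilize bulk spin order only if it is ferromagnetic with $2<\alpha<4$.

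**4)** For $\alpha\le2$ our conclusions concern spatial averages. We do not treat quantum spins with $\alpha<2$, or the logarithmic kernel $a=2$. Algebraic order is not excluded, nor is the breaking of discrete symmetries such as spin reflection or stripe orientation.

## VIII. Appendix

Here we verify the claims of Section III for $d=2$ and $0<a<2$.

In Eq. (3), the part $t\ge1$ decays exponentially for $x\ne0$ and has a smooth transform. For $t\le1$ we use Poisson summation,

$$\sum_xe^{-t|x|^2-iu\cdot x}=\frac\pi t\sum_{q\in2\pi\mathbb Z^2}e^{-|u+q|^2/4t}.$$

Only the term $q=0$ produces a singularity in the Brillouin zone. For $p=2-a$ and $p=2+a$ it leads, respectively, to

$$\int_0^1t^{-a/2-1}e^{-u^2/4t}dt\qquad\text{and}\qquad\int_0^1t^{a/2-1}\big(1-e^{-u^2/4t}\big)dt .$$

Extending either integral to $t=\infty$ adds a smooth function. By scaling, the extended integrals are positive multiples of $|u|^{-a}$ and $|u|^a$.

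Hence the transform of $|x|^{a-2}$ is $c_1|u|^{-a}$ plus a smooth function near $u=0$. Likewise,

$$\hat K^0(u)\equiv\sum_{x\ne0}\frac{1-\cos u\cdot x}{|x|^{2+a}}=c_2|u|^a+g(u)$$

near $u=0$, where $g$ is smooth and even with $g(0)=0$. Both transforms are smooth away from the origin, and $c_1,c_2>0$.

We now remove $g$ near the origin while keeping $J$ positive. Let $\chi_0$ be a smooth radial bump equal to $1$ near $0$. Since $g=O(u^2)$, the Fourier coefficients of $g(u)\chi_0(Ru)$ are bounded by

$$C(R+|x|)^{-4}\le CR^{a-2}|x|^{-2-a}.$$

For large $R$, therefore,

$$\hat K(u)=\frac{\hat K^0(u)-g(u)\chi_0(Ru)}{Qc_1c_2}$$

has $J(x)>0$ for all $x\ne0$. It is smooth and positive for $u\neq0$, and equals $|u|^a/(Qc_1)$ near the origin. Thus $K$ is admissible, and $Q|x|^{a-2}-G(x)$ has a smooth transform.

For $\hat K=\Delta^{a/2}/Q$, use

$$\Delta^{a/2}=c\int_0^\infty(1-e^{-t\Delta})\,t^{-1-a/2}dt .$$

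Since $e^{-t\Delta}$ is the transform of a probability distribution, $J\ge0$. Equation (4) follows from the expansion $\Delta^{a/2}=|u|^a(1+O(u^2))$, which may be differentiated term by term.

## References

[1] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); N. D. Mermin, J. Math. Phys. **8**, 1061 (1967); S. Coleman, Commun. Math. Phys. **31**, 259 (1973).

[2] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981); J. Fröhlich and C.-E. Pfister, ibid. **81**, 277 (1981).

[3] C. A. Bonato, J. F. Perez and A. Klein, J. Stat. Phys. **29**, 159 (1982); D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. **226**, 433 (2002).

[4] T. Feistl, S. Schraven and S. Warzel, arXiv:2601.23078.

[5] H. Kunz and C.-E. Pfister, Commun. Math. Phys. **46**, 245 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, ibid. **62**, 1 (1978).

[6] Z. Nussinov, *Commensurate and Incommensurate O(n) Spin Systems: Novel Even-Odd Effects, A Generalized Mermin-Wagner-Coleman Theorem, and Ground States*, arXiv:cond-mat/0105253.

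[7] P. Bruno, Phys. Rev. Lett. **87**, 137203 (2001).

[8] M. Biskup and N. Crawford, *Absence of magnetism in continuous-spin systems with long-range antialigning forces*, arXiv:1011.1620. The question is in remark (4) of Section 2.

[9] J. Hersch, C. R. Acad. Sci. Paris A **270**, 1645 (1970); R. L. Frank and E. H. Lieb, *A new, rearrangement-free proof of the sharp Hardy-Littlewood-Sobolev inequality*, arXiv:1101.1468.

[10] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chapter 7.

[11] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sections 5.3 and 6.2.

[12] J. C. Garrison and J. Wong, Commun. Math. Phys. **26**, 1 (1972); A. Klein, L. J. Landau and D. S. Shucker, J. Stat. Phys. **26**, 505 (1981).

[13] R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956).

[14] M. Baus, J. Stat. Phys. **22**, 111 (1980); A. Alastuey and B. Jancovici, ibid. **24**, 443 (1981).
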